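\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{rk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\dt}{\delta t}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[A short proof of strong rates for a splitting scheme]
{A short proof of the strong convergence rates of a splitting scheme
for the stochastic Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\'ehier, Cui and Hong proved that an explicit splitting scheme for the
one-dimensional stochastic Allen--Cahn equation has strong order $\frac14$
for space-time white noise, and strong order $1$ for $H^1_0$-valued noise.
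We give short proofs of both theorems, which use neither exponential
integrability nor any a priori estimate of the numerical solution.
A pathwise inequality bounds the error in terms of a defect that depends
only on the exact solution. For regular noise, one application of It\^o's
formula computes this defect. The resulting estimates are uniform in time
and space, and order $1$ is obtained in every dimension $d\le3$.
\end{abstract}

\maketitle

\section{Introduction}

The stochastic Allen--Cahn equation describes phase separation under random
forcing. It is a standard test for numerical methods, because its drift is
not globally Lipschitz continuous. On a bounded smooth domain
$\OO\subset\R^d$, $d\le3$, it reads
\begin{equation}\label{ac}
dX(t)=\big(AX(t)+F(X(t))\big)dt+Q\,dW(t),\quad t\in(0,T],\qquad X(0)=X_0.
\end{equation}
Here $A$ is the Dirichlet Laplacian, $F(z)=z-z^3$, $W$ is a cylindrical
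Wiener process on $L^2(\OO)$, $Q$ is a bounded operator, and $X_0$ is
deterministic.

Let $S(t)=e^{tA}$, and let $\Phi_t$ be the flow of $\dot z=F(z)$.
With $\dt=T/N$ and $t_n=n\dt$, the splitting scheme of Br\'ehier and
Gouden\`ege \cite{BG} is
\begin{equation}\label{spl}
X_{n+1}=S(\dt)\Phi_{\dt}(X_n)+\int_{t_n}^{t_{n+1}}S(t_{n+1}-s)Q\,dW(s).
\end{equation}
Br\'ehier, Cui and Hong \cite{BCH} proved two main theorems about it, both
for $d=1$. Their Theorem~3.1 gives strong order up to $\frac14$ when $Q=I$.
Its proof uses a modified SPDE, energy estimates in $L^q$ and stochastic
calculus in Banach spaces. Their Theorem~4.1 states that, if
$(-A)^{1/2}Q$ is Hilbert--Schmidt and $X_0\in H^2\cap H^1_0$, then
\begin{equation}\label{bch}
\sup_{n\le N}\E\big[\|X(t_n)-X_n\|_{L^2}^p\big]\le C\dt^p,\qquad p\ge1.
\end{equation}
Its proof uses a Gronwall inequality with random coefficients, and therefore
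needs exponential moments of both the exact and the numerical solution.
The cases $d=2,3$ are left open there.

Several later works treat related problems. Qi and Wang \cite{QW} obtained
temporal order $1$ in $L^2$ for $d\le3$, without exponential moments, for the
backward Euler finite element method. For white noise, Wang \cite{Wang}
obtained order almost $\frac12$ for a tamed exponential scheme.
Djurdjevac, Gerencs\'er and Kremp \cite{DGK} used stochastic sewing to reach
order almost $1$ for the splitting scheme on the torus, with white noise and
H\"older continuous data. In particular, no optimality is claimed below for
the exponent $\frac14$.

In this article we derive both theorems of \cite{BCH} from one argument.
For the interpolation $X^N$ of \eqref{spl} used in \cite{BCH}, and all
$p\ge1$, we prove
\begin{equation}\label{rate}
\Big\|\sup_{t\in[0,T]}\|X(t)-X^N(t)\|_{L^\infty}\Big\|_{L^p(\Omega)}
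\le C\dt^{\alpha}.
\end{equation}
Here $\alpha=\frac14$ for white noise and $d=1$ (Theorem~\ref{white}), and
$\alpha=1$ for $H_0^1$-valued noise and $d\le3$ (Theorem~\ref{main}).
In both cases the assumption on $X_0$ is weaker than in \cite{BCH}.

The proof has two steps. First, the map $S(\dt)\Phi_{\dt}$ is globally
Lipschitz continuous in $L^\infty$, with the deterministic constant
$e^{\dt}$. This reduces the error to a defect $R$ that involves only $X$.
It replaces the exponential moments, the modified SPDE and all a priori
bounds on $X^N$. Second, we estimate $R$. For white noise, the triangle
inequality suffices. For regular noise, we apply It\^o's formula to
$\Phi_{t_{n+1}-t}(X(t))$. The nonlinearity $F$ cancels, and at the grid
points $R$ equals the solution of a linear stochastic heat equation whose
data are of size $\dt$. This identity replaces the term-by-term expansion of
the error in \cite[Section~4.2]{BCH}, and it needs no estimate of the time
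increments of $X$.

Both steps have precedents. Inserting the exact solution into the nonlinear
term of the scheme is the device of Qi and Wang \cite{QW}, who follow it with
an energy estimate. The recursion we use instead is of the type that gives
moment bounds in \cite{BG} and \cite[Lemma~3.1]{BCH}. Composing a solution
with a flow run for the remaining time is the idea behind the
Alekseev--Gr\"obner formula; see \cite{HHJM} for a stochastic version.
Exact representations of the local error are well known for deterministic
splitting methods, see e.g.\ \cite{DT}. Our contribution is to combine these
ideas for \eqref{spl}. No result of the papers just mentioned is used in the
proofs.

Section~\ref{sec-2} fixes the notation. Section~\ref{sec-3} contains the
stability inequality and the white noise case. Section~\ref{sec-4} proves
order $1$, and is independent of Section~\ref{sec-white}.
Constants $C$ may depend on $\OO,T,Q,X_0$ and $p$, but never on $N$ or on
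the sample path.

\section{Preliminaries}\label{sec-2}

Write $L^q=L^q(\OO)$, and let $\HH=L^2$ have norm $\|\cdot\|$.
Let $(e_k)$ be an orthonormal basis of $\HH$ with $-Ae_k=\lambda_ke_k$, and
write $W=\sum_k\beta_ke_k$ with independent Brownian motions $\beta_k$.
The space $\HH^r$ is the domain of $(-A)^{r/2}$, with norm
$\|(-A)^{r/2}\cdot\|$. Thus $\HH^1=H^1_0$, with norm $\|\nabla\cdot\|$, and
$\HH^2=H^2\cap H_0^1$. The Hilbert--Schmidt operators from $\HH$ to $\HH^1$
form the space $\LL_2^1$, with
$\|g\|_{\LL^1_2}^2=\sum_k\|\nabla(ge_k)\|^2$.
Since $d\le3$, Sobolev's embedding theorem gives
\begin{equation}\label{sob}
\|v\|_{L^6}\le C\|v\|_{\HH^1},\qquad
\|v\|_{L^\infty}+\|\nabla v\|_{L^4}\le C\|v\|_{\HH^{7/4}}.
\end{equation}

The kernel of $S(t)$ is nonnegative and bounded by the Gaussian kernel.
Hence, for $1\le q\le\infty$, $S(t)$ is a positive contraction on $L^q$, and
\begin{equation}\label{ultra}
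\|S(t)v\|_{L^\infty}\le Ct^{-\frac d{2q}}\|v\|_{L^q}.
\end{equation}
Expanding in the basis $(e_k)$ gives, for $t>0$, $\tau\ge0$ and
$0\le r\le r'\le2$,
\begin{equation}\label{smooth}
\|S(t)v\|_{\HH^{r'}}\le Ct^{-\frac{r'-r}2}\|v\|_{\HH^r},\qquad
\|(S(t+\tau)-S(t))v\|\le(\tau/t)^{\frac14}\|v\|.
\end{equation}

Let $\omega(t)=\int_0^tS(t-s)Q\,dW(s)$. The mild form of \eqref{ac} is
\begin{equation}\label{mild}
X(t)=S(t)X_0+\int_0^tS(t-s)F(X(s))ds+\omega(t).
\end{equation}
Set $\Psi(z)=(\Phi_{\dt}(z)-z)/\dt$, and $\fl s=t_n$ for
$s\in[t_n,t_{n+1})$. As in \cite{BCH}, define
\begin{equation}\label{interp}
X^N(t)=S(t)X_0+\int_0^tS(t-\fl s)\Psi(X^N(\fl s))ds+\omega(t),
\end{equation}
so that $X^N(t_n)=X_n$. Below, primes denote derivatives with respect to $z$.

\begin{lm}\label{flow}
For $t\in[0,T]$ and $z\in\R$, we have
$\partial_t\Phi_t(z)=\Phi_t'(z)F(z)$ and
\begin{gather*}
0<\Phi_t'(z)\le e^t,\qquad |\Phi_t'(z)-1|\le Ct(1+z^2),\qquad
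|\Phi_t''(z)|\le Ct|z|,\\
|\Psi'(z)|\le C(1+z^2),\qquad |\Psi(z)|\le C(1+|z|^3),\\
|\Psi(z)-F(z)|\le C\dt(1+|z|^5).
\end{gather*}
\end{lm}

\begin{proof}
For the identity, differentiate $\Phi_{t+s}=\Phi_t\circ\Phi_s$ at $s=0$.
With $a=e^{2t}-1\le Ct$, we have
\[
\Phi_t(z)=\frac{e^tz}{(1+az^2)^{1/2}},\quad
\Phi_t'(z)=\frac{e^t}{(1+az^2)^{3/2}},\quad
\Phi_t''(z)=\frac{-3ae^tz}{(1+az^2)^{5/2}},
\]
which gives the first three bounds. The others follow from
$\Psi'=(\Phi_{\dt}'-1)/\dt$, from $\Psi(0)=0$, and from
$\Psi-F=\dt^{-1}\int_0^{\dt}(\Phi_t'-1)F\,dt$.
\end{proof}

\section{Strong convergence rate analysis by pathwise stability}\label{sec-3}

\subsection{A priori estimate and stability}\label{sec-stab}

In this subsection $d\le3$, and we assume only the following.
\begin{itemize}
\item[(H)] $X_0\in L^6$, the paths of $\omega$ are continuous on
$[0,T]\times\overline\OO$, and
$K:=1+\sup_{t\le T}\|\omega(t)\|_{L^\infty}$ has finite moments of all orders.
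\end{itemize}

\begin{lm}\label{pri}
Under {\rm(H)}, Eq.~\eqref{mild} has a unique solution with paths in
$C([0,T];L^6)$. It is adapted, and $|X(t)|\le S(t)|X_0|+2K$ a.e.\ in $\OO$.
In particular, for $t\in(0,T]$,
\begin{equation}\label{bound}
\|X(t)\|_{L^6}\le CK,\quad \|F(X(t))\|\le CK^3,\quad
\|X(t)\|_{L^\infty}\le CKt^{-\frac14}.
\end{equation}
\end{lm}

\begin{proof}
Fix a path of $\omega$. The map $F:L^6\to\HH$ is Lipschitz on bounded sets,
and $\|S(t)v\|_{L^6}\le Ct^{-1/2}\|v\|$. The contraction principle therefore
gives a unique local solution, which extends as long as its $L^6$ norm stays
bounded. On $[0,t]$ it depends continuously on $\omega|_{[0,t]}$, which gives
adaptedness. It remains to prove the pointwise bound on the interval of
existence.

The function $v=X-\omega-S(\cdot)|X_0|$ is the weak solution of
$\partial_tv=Av+F(X)$ with $v(0)=X_0-|X_0|\le0$. Where $v>K$ we have $X>1$,
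and hence $F(X)<0$. Testing with $(v-K)^+\in H_0^1$ gives
\[
\frac12\frac d{dt}\|(v-K)^+\|^2
=-\|\nabla(v-K)^+\|^2+\langle F(X),(v-K)^+\rangle\le0.
\]
So $v\le K$, and $X\le S(\cdot)|X_0|+2K$. As $F$ is odd, the same holds for
$-X$. The last bound in \eqref{bound} follows from \eqref{ultra} with $q=6$.
\end{proof}

Define the defect of the exact solution in the scheme by
\begin{equation}\label{defect}
R(t)=\int_0^t\Big(S(t-s)F(X(s))-S(t-\fl s)\Psi(X(\fl s))\Big)ds,
\end{equation}
and let $\rho=\sup_{t\le T}\|R(t)\|_{L^\infty}$. It is finite by
\eqref{bound} and \eqref{ultra} with $q=2$.

\begin{prop}\label{stab}
Under {\rm(H)}, almost surely,
\[
\sup_{t\le T}\|X(t)-X^N(t)\|_{L^\infty}\le C(K^2+\rho^2)\rho.
\]
Consequently, if $\alpha>0$ and $\|\rho\|_{L^p(\Omega)}\le C\dt^\alpha$ for
every $p\ge1$, then \eqref{rate} holds for every $p\ge1$.
\end{prop}

\begin{proof}
Let $w=X-R-X^N$. By \eqref{mild}, \eqref{interp} and \eqref{defect},
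\[
w(t)=\int_0^tS(t-\fl s)\big(\Psi(X(\fl s))-\Psi(X^N(\fl s))\big)ds.
\]
In particular $w=0$ on $[0,t_1]$. Let $1\le n<N$ and $\tau\in[0,\dt]$.
Put $\widetilde X_n=X(t_n)-R(t_n)$ and $G(z)=z+\tau\Psi(z)$.
Since $w(t_n)=\widetilde X_n-X_n$,
\[
w(t_n+\tau)=S(\tau)\Big(G(\widetilde X_n)-G(X_n)
+\tau\big(\Psi(X(t_n))-\Psi(\widetilde X_n)\big)\Big).
\]
The function $G$ is a convex combination of the identity and $\Phi_{\dt}$,
so it is $e^{\dt}$-Lipschitz. The bound on $\Psi'$ and \eqref{bound} now give
\[
\|w(t_n+\tau)\|_{L^\infty}\le e^{\dt}\|w(t_n)\|_{L^\infty}
+C\dt\big(K^2t_n^{-\frac12}+\rho^2\big)\rho.
\]
Iterating, and using $\dt\sum_{n=1}^Nt_n^{-1/2}\le2\sqrt T$, we get
$\sup_t\|w(t)\|_{L^\infty}\le C(K^2+\rho^2)\rho$.
The first claim follows because $X-X^N=w+R$ and $K\ge1$.
The second follows from H\"older's inequality.
\end{proof}

\subsection{Strong convergence rate in the space-time white noise case}
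\label{sec-white}

\begin{tm}\label{white}
Let $d=1$, $Q=I$ and $X_0\in L^6$. Then, for every $p\ge1$,
\[
\Big\|\sup_{t\in[0,T]}\|X(t)-X^N(t)\|_{L^\infty}\Big\|_{L^p(\Omega)}
\le C\dt^{\frac14}.
\]
\end{tm}

This implies both estimates of \cite[Theorem~3.1]{BCH}. Those assume at least
$X_0\in L^{9q}$ with $q\ge2$, measure the error in $L^q$, and have exponents
at most $\frac14$.

\begin{proof}
The Gaussian field $\omega$ is continuous on $[0,T]\times\overline\OO$
\cite[Section~5.5]{DZ}, so (H) holds by Fernique's theorem.
Since $\lambda_k=(\pi k/|\OO|)^2$, It\^o's isometry gives
\[
\E\|\omega(s)-\omega(\fl s)\|^2
\le\sum_k\frac{1-e^{-\lambda_k\dt}}{\lambda_k}
\le\sum_k\min(\dt,\lambda_k^{-1})\le C\dt^{\frac12}.
\]
This increment is Gaussian, so its norm in every $L^p(\Omega;\HH)$ is at most
$C\dt^{1/4}$. Let $Y=X-\omega$. If $s\ge\dt$, then $\fl s\ge s/2$, and
\eqref{mild}, \eqref{smooth} and \eqref{bound} give
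\begin{align*}
\|Y(s)-Y(\fl s)\|
&\le\Big(\frac{\dt}{\fl s}\Big)^{\frac14}\|X_0\|
+CK^3\int_0^{\fl s}\Big(\frac{\dt}{\fl s-r}\Big)^{\frac14}dr+CK^3\dt\\
&\le CK^3(\dt/s)^{\frac14}.
\end{align*}
The final bound also holds for $0<s<\dt$, because $\|Y\|\le CK$. Therefore
\begin{equation}\label{incr}
D(s):=\dt^{\frac14}+\|X(s)-X(\fl s)\|
\quad\text{satisfies}\quad
\|D(s)\|_{L^p(\Omega)}\le C(\dt/s)^{\frac14}.
\end{equation}

Write the integrand in \eqref{defect} as $I_1+I_2$, where
\begin{align*}
I_1&=S(t-s)\big(F(X(s))-\Psi(X(\fl s))\big),\\
I_2&=\big(S(t-s)-S(t-\fl s)\big)\Psi(X(\fl s)).
\end{align*}
By the Cauchy--Schwarz inequality, Lemma~\ref{flow} and \eqref{bound},
\[
\|F(X(s))-\Psi(X(\fl s))\|_{L^1}\le CK^2\|X(s)-X(\fl s)\|+CK^5\dt.
\]
So \eqref{ultra} with $q=1$ gives
$\|I_1\|_{L^\infty}\le CK^5(t-s)^{-1/2}D(s)$.
In $I_2$, factor out $S(\frac{t-s}2)$, and use \eqref{ultra} with $q=2$ and
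then \eqref{smooth}. This gives
$\|I_2\|_{L^\infty}\le CK^3(t-s)^{-1/2}\dt^{1/4}$.
By H\"older's inequality with exponents $\frac32$ and $3$,
\[
\rho\le CK^5\sup_{t\le T}\int_0^t(t-s)^{-\frac12}D(s)ds
\le CK^5\Big(\int_0^TD(s)^3ds\Big)^{\frac13}.
\]
For $p\ge3$, Minkowski's inequality and \eqref{incr} bound the $L^p(\Omega)$
norm of the last factor by $C\dt^{1/4}(\int_0^Ts^{-3/4}ds)^{1/3}$.
Hence $\|\rho\|_{L^p(\Omega)}\le C\dt^{1/4}$ for all $p$, and
Proposition~\ref{stab} applies.
\end{proof}

\section{Higher strong convergence rate using It\^o's formula
(regular noise, dimension $d\le3$)}\label{sec-4}

Throughout this section, $d\le3$, $Q\in\LL_2^1$ and $X_0\in\HH^{7/4}$.

\subsection{A priori estimates}

We need one standard bound for the linear equation. It will be applied both
to the solution and to the defect.

\begin{lm}\label{lin}
Let $p>8$ and $\Lambda\in L^p(\Omega)$. Let $f$ and $g$ be predictable
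processes in $\HH$ and $\LL_2^1$, with
$\|f(s)\|+\|g(s)\|_{\LL_2^1}\le\Lambda$ for all $s$. Then
\begin{equation}\label{u}
u(t)=\int_0^tS(t-s)f(s)ds+\int_0^tS(t-s)g(s)dW(s)
\end{equation}
has continuous paths in $\HH^{7/4}$, and
$\E\sup_{t\le T}\|u(t)\|_{\HH^{7/4}}^p\le C\,\E\Lambda^p$.
\end{lm}

\begin{proof}
Choose $\gamma\in(\frac38+\frac1p,\frac12)$. By the factorization formula
\cite[Section~5.3]{DZ}, the stochastic integral in \eqref{u} equals
\[
\frac{\sin\pi\gamma}\pi\int_0^t(t-s)^{\gamma-1}S(t-s)Z(s)ds,
\]
where $Z(s)=\int_0^s(s-r)^{-\gamma}S(s-r)g(r)dW(r)$.
As $2\gamma<1$, Burkholder's inequality in the Hilbert space $\HH^1$ gives
$\E\|Z(s)\|_{\HH^1}^p\le C\,\E\Lambda^p$. By \eqref{smooth},
\[
\|u(t)\|_{\HH^{7/4}}\le C\int_0^t\Big((t-s)^{-\frac78}\|f(s)\|
+(t-s)^{\gamma-\frac{11}8}\|Z(s)\|_{\HH^1}\Big)ds.
\]
Both kernels belong to $L^{p/(p-1)}(0,T)$, so H\"older's inequality gives the
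bound. The paths are continuous because they are convolutions of
$L^{p/(p-1)}$ kernels with $L^p$ functions.
\end{proof}

\begin{lm}\label{reg}
Assumption {\rm(H)} holds, $X$ has continuous paths in $\HH^{7/4}$, and
$M:=1+\sup_{t\le T}\|X(t)\|_{\HH^{7/4}}$ has finite moments of all orders.
Moreover, $\E\int_0^T\|AX\|^2dt<\infty$, and in $\HH$
\begin{equation}\label{strong}
X(t)=X_0+\int_0^t\big(AX(s)+F(X(s))\big)ds+\sum_k\beta_k(t)Qe_k.
\end{equation}
\end{lm}

\begin{proof}
Lemma~\ref{lin} with $(f,g)=(0,Q)$, together with \eqref{sob}, gives (H).
Hence $\|F(X)\|\le CK^3$. Lemma~\ref{lin} with $(f,g)=(F(X),Q)$ then gives the
continuity of $X$ and the moments of $M$.

Expanding in the basis $(e_k)$, and using Young's convolution inequality for
the kernels $\lambda_ke^{-\lambda_kt}$, we have
\[
\int_0^T\|AS(t)v\|^2dt\le\|v\|_{\HH^1}^2,\qquad
\int_0^T\Big\|A\int_0^tS(t-s)f(s)ds\Big\|^2dt\le\int_0^T\|f\|^2dt.
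\]
Together with \eqref{mild} and It\^o's isometry, these bounds yield
\[
\E\int_0^T\|AX\|^2dt
\le C\big(\|X_0\|_{\HH^1}^2+\E K^6+\|Q\|_{\LL_2^1}^2\big).
\]
Thus every term of \eqref{strong} is defined in $\HH$. Tested against $e_k$,
\eqref{strong} is the scalar linear equation solved by the $k$th coefficient
of \eqref{mild}.
\end{proof}

\subsection{Strong convergence order 1}

\begin{tm}\label{main}
Let $d\le3$, let $(-A)^{1/2}Q$ be Hilbert--Schmidt on $\HH$, and let
$X_0\in\HH^{7/4}$. Then, for every $p\ge1$,
\[
\Big\|\sup_{t\in[0,T]}\|X(t)-X^N(t)\|_{L^\infty}\Big\|_{L^p(\Omega)}\le C\dt.
\]
\end{tm}

The proof rests on an exact formula for the defect. Put $q_k=Qe_k$ and
$\kappa=\sum_kq_k^2$. By \eqref{sob},
$\|\kappa\|\le\sum_k\|q_k\|_{L^4}^2\le C\|Q\|_{\LL_2^1}^2$.
For $t\in[t_n,t_{n+1})$, write $\theta=t_{n+1}-t$ and define
\begin{equation}\label{fg}
f(t)=\Phi_\theta''(X(t))\Big(\frac\kappa2-|\nabla X(t)|^2\Big),\qquad
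g(t)e_k=\big(\Phi_\theta'(X(t))-1\big)q_k.
\end{equation}

\begin{prop}\label{ito}
The processes \eqref{fg} satisfy
$\|f(t)\|+\|g(t)\|_{\LL_2^1}\le CM^3\dt$.
If $u$ is given by \eqref{u} with these data, then $R(t_n)=u(t_n)$ for all
$n\le N$.
\end{prop}

\begin{proof}
Since $\theta\le\dt$, Lemma~\ref{flow} and \eqref{sob} give
\begin{align*}
\|f\|&\le C\dt\,\|X\|_{L^\infty}\big(\|\kappa\|+\|\nabla X\|_{L^4}^2\big)
\le CM^3\dt,\\
\|\nabla(ge_k)\|&\le\|\Phi_\theta'(X)-1\|_{L^\infty}\|\nabla q_k\|
+\|\Phi_\theta''(X)\|_{L^\infty}\|\nabla X\|_{L^4}\|q_k\|_{L^4}\\
&\le CM^2\dt\,\|q_k\|_{\HH^1}.
\end{align*}
Also, $ge_k$ has zero trace because $q_k$ does. Summing the squares over $k$
proves the first claim.

Fix $n<N$, and set $U(t)=\Phi_\theta(X(t))$, where $\theta=t_{n+1}-t$ and
$t\in[t_n,t_{n+1}]$. Then
\[
U(t_n)=\Phi_{\dt}(X(t_n)),\qquad U(t_{n+1})=X(t_{n+1}).
\]
For almost every $t$ we have $X(t)\in\HH^2\subset L^\infty\cap W^{1,4}$.
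As $\Phi_\theta(0)=0$, the chain rule shows that $U(t)\in\HH^2$ and
\begin{equation}\label{chain}
AU=\Phi_\theta'(X)AX+\Phi_\theta''(X)|\nabla X|^2.
\end{equation}

Only the scalar It\^o formula is needed. For square integrable integrands,
$\HH$-valued Bochner and It\^o integrals agree, at almost every $x\in\OO$,
with the scalar integrals computed at $x$. Indeed, this is clear for simple
integrands, and it passes to the limit in $L^2$. By \eqref{strong}, we may
therefore regard $X(\cdot,x)$, for almost every $x$, as a real It\^o process
with quadratic variation $\kappa(x)t$. Hence
\[
dU=\Big(-(\partial_\theta\Phi_\theta)(X)+\Phi_\theta'(X)\big(AX+F(X)\big)
+\frac\kappa2\Phi_\theta''(X)\Big)dt+\sum_k\Phi_\theta'(X)q_k\,d\beta_k.
\]
By Lemma~\ref{flow}, the first term cancels $\Phi_\theta'(X)F(X)$.
In view of \eqref{chain}, what remains is
\[
dU=(AU+f)dt+(Q+g)dW.
\]
All integrands here are square integrable, by Lemma~\ref{reg},
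\eqref{chain} and the first claim. So this equation holds in $\HH$.
Its mild form on $[t_n,t_{n+1}]$ reads
\begin{multline*}
X(t_{n+1})-S(\dt)\Phi_{\dt}(X(t_n))-\int_{t_n}^{t_{n+1}}S(t_{n+1}-s)Q\,dW(s)\\
=u(t_{n+1})-S(\dt)u(t_n).
\end{multline*}
By \eqref{mild} and \eqref{defect}, the left-hand side equals
\[
\int_{t_n}^{t_{n+1}}S(t_{n+1}-s)F(X(s))ds-\dt\,S(\dt)\Psi(X(t_n))
=R(t_{n+1})-S(\dt)R(t_n).
\]
Since $R(0)=u(0)=0$, induction on $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The integrand in \eqref{defect} has $L^\infty$ norm at most $CM^3$.
Hence $\|R(t)-S(t-t_n)R(t_n)\|_{L^\infty}\le CM^3\dt$ for
$t\in[t_n,t_{n+1}]$. By Proposition~\ref{ito} and \eqref{sob},
\[
\rho\le C\sup_{t\le T}\|u(t)\|_{\HH^{7/4}}+CM^3\dt.
\]
Lemma~\ref{lin} with $\Lambda=CM^3\dt$ gives
$\|\rho\|_{L^p(\Omega)}\le C\dt$ for all $p>8$, and thus for all $p\ge1$.
Now apply Proposition~\ref{stab} with $\alpha=1$.
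\end{proof}

\begin{rk}
Since $\HH^2\subset\HH^{7/4}$ and $\OO$ is bounded, Theorem~\ref{main}
contains \eqref{bch}, which is \cite[Theorem~4.1]{BCH}, as well as the $L^q$
version stated in the introduction of that paper. It also covers $d=2,3$.
Finally, it gives the endpoint $\eta=1$ in \cite[Corollary~4.1]{BCH}, where
the maximum of the error over the grid is bounded by $C\dt^\eta$ in
$L^p(\Omega)$ for $\eta<1$.
\end{rk}

\end{document}
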